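# Weighted gradient estimates for the Robin problem, uniformly in the Robin coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $-\operatorname{div}A\nabla$ have real, bounded, measurable coefficients, and let $p>2$. We prove that the $W^{1,p}$ estimate for the Robin problem holds uniformly in the size of the Robin coefficient $\alpha$ if and only if it holds for both the Neumann and the Dirichlet problem. The constant then depends on $\alpha$ only through a reverse Hölder characteristic, and this remains true with Muckenhoupt weights. We find the optimal reverse Hölder exponent; on Lipschitz domains it is $\min\{p-1,(n-1)p/n\}$. The results hold on all bounded uniform domains with Ahlfors regular, possibly fractal, boundary.

## 1. Results

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded uniform domain, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Uniform means that any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $C|x-y|$, along which $C\delta$ dominates the arclength to the nearer endpoint.

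Let $\sigma$ be a measure on $\partial\Omega$ with $\sigma(B(\xi,r))\approx r^d$ for $\xi\in\partial\Omega$ and $r\le\operatorname{diam}\Omega$, where $n-1\le d<n$. Put
$$\beta=d+2-n\in[1,2).$$
Lipschitz domains with surface measure are examples, with $\beta=1$.

The matrix $A$ is real and measurable, with $A\zeta\cdot\zeta\ge\mu_0|\zeta|^2$ and $|A|\le\mu_0^{-1}$. It need not be symmetric. For $0\le\alpha\in L^1(\sigma)$, $\alpha\not\equiv0$, set
$$\mathcal E_\alpha(u)=\int_\Omega|\nabla u|^2+\int_{\partial\Omega}\alpha u^2\,d\sigma,\qquad V_\alpha=\{u\in H^1(\Omega):\mathcal E_\alpha(u)<\infty\}.$$
By the trace and Poincaré inequalities, $V_\alpha$ is a Hilbert space continuously embedded in $H^1$. So for $\ell\in V_\alpha^*$ there is a unique $u\in V_\alpha$ with
$$\int_\Omega A\nabla u\cdot\nabla\varphi+\int_{\partial\Omega}\alpha u\varphi\,d\sigma=\ell(\varphi)\qquad(\varphi\in V_\alpha).\tag{1.1}$$

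For $p\ge2$, let $R_p(\alpha)\in[0,\infty]$ be the best constant in $\|\nabla u\|_p\le C\|f\|_p$ when $\ell(\varphi)=\int_\Omega f\cdot\nabla\varphi$. Define $N_p=N_p(A)$ and $D_p=D_p(A)$ in the same way for the Neumann and Dirichlet problems: drop the boundary term and replace $V_\alpha$ by $H^1/\mathbb R$ or by $H^1_0$.

### Previous results

- Yang, Yang and Yuan [YYY, Theorem 1.1] consider Lipschitz domains, symmetric $A$ and bounded $\alpha$. They show that the $W^{1,p}$ estimate is equivalent to a weak reverse Hölder inequality and to weighted estimates. They verify these for small-BMO coefficients on Lipschitz, $C^1$ and semi-convex domains. Their constants depend on $\|\alpha\|_\infty$.
- Dong and Li [DL] derive weighted Robin estimates from conormal ones on Lipschitz domains that are locally close in measure to half-spaces or convex sets. In the half-space case they also treat systems. They remark that $\alpha\in L^q$ with $q>\max\{n-1,(n-1)p/n\}$ is allowed. Their constants also depend on the size of $\alpha$.
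- Amrouche, Conca, Ghosh and Ghosh [ACGG] state an $\alpha$-independent estimate for $C^1$ domains in $\mathbb R^3$ and symmetric VMO coefficients. Errors in the preprint's proof are reported in [YYY, Remark 1.6]. Remark 8.1 below shows that such an estimate needs a structural hypothesis when $\alpha$ is variable.
- On rough domains, [DDEMM, DDEFMM, WYY, MP] study Hölder regularity, Green functions and Robin harmonic measure. Non-tangential estimates are studied in [FYY].

### New results

For a weight $w$ on $\partial\Omega$ let
$$[w]_q=\sup_\Delta\frac{(\operatorname{avg}_{2\Delta}w^q)^{1/q}}{\operatorname{avg}_\Delta w},$$
where $\Delta$ ranges over surface balls. We write $w\in RH_q(\sigma)$ if $[w]_q<\infty$. These are the doubling weights that satisfy the reverse Hölder inequality. Note that $[\lambda w]_q=[w]_q$ for all $\lambda>0$.

For $p>2$ define
$$q(p)=1+\frac{p-2}{\beta}\quad(p\le n),\qquad q(p)=\frac{dp}{n+(\beta-1)p}\quad(p\ge n).$$
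This function is continuous and increasing, and $1<q(p)<p$. On Lipschitz domains, $q(p)=\min\{p-1,(n-1)p/n\}$.

**Theorem 1.** For $2<p<\infty$ the following are equivalent.

(a) $N_p<\infty$ and $D_p<\infty$.

(b) $\sup_{\lambda>0}R_p(\lambda\alpha)<\infty$ for some a.e. positive $\alpha\in L^1(\sigma)$.

(c) $\sup\{R_p(\alpha):[\alpha]_{q(p)}\le\Lambda\}<\infty$ for every $\Lambda\ge1$.

For the weighted version, put $\omega'=\omega^{1-s'}$ and
$$\|\ell\|_{s,\omega}=\sup\big\{|\ell(\varphi)|:\varphi\in H^1(\Omega),\ \|\varphi\|_{W^{1,s'}_{\omega'}(\Omega)}\le1\big\}.$$

**Theorem 2.** Let $1<p_0\le2<p<\infty$ and $\bar p=\max\{p,p_0'\}$. Assume that $N_p(A)$ and $N_{p_0'}(A^T)$ are finite, and that one of the following holds:

(U) $D_p(A)$ and $D_{p_0'}(A^T)$ are finite, and $[\alpha]_{q(\bar p)}\le\Lambda$;

(F) $\alpha\in L^q(\sigma)$ for some $q>\max\{d/\beta,\,q(\bar p)\}$.

Let $p_0<s\le p$ or $s=p_0<2$, and let $\omega\in A_{s/p_0}(\mathbb R^n)\cap RH_{(p/s)'}(\mathbb R^n)$. Then the solution of (1.1) satisfies
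$$\|\nabla u\|_{L^s_\omega(\Omega)}\le C\|f\|_{L^s_\omega(\Omega)}\quad\text{if }\ell(\varphi)=\int_\Omega f\cdot\nabla\varphi,\ f\in L^2,\tag{1.2}$$
$$\|u\|_{W^{1,s}_\omega(\Omega)}\le C'\|\ell\|_{s,\omega}\quad\text{for all }\ell\in(H^1)^*.\tag{1.3}$$
In case (U), $C$ depends on $\alpha$ only through $\Lambda$, and $C'$ only through $\Lambda$ and a positive lower bound for $\int\alpha\,d\sigma$. Both depend on $A$ only through $\mu_0$ and the assumed Neumann and Dirichlet bounds.

**Theorem 3.** Let $p>2$ and $\alpha\in L^q(\sigma)$ with $q>\max\{d/\beta,q(p)\}$. Then $R_p(\alpha)<\infty$ if and only if $N_p<\infty$.

**Theorem 4 (sharpness).** For every $\Omega$, $\sigma$ and $A$ as above, every $p>2$ and every $1<q<q(p)$, there is $\alpha\in RH_q(\sigma)$ with $R_p(\alpha)=\infty$.

The main new results are Theorems 1, 2(U) and 4.

Theorems 2(F) and 3 extend the equivalence of unweighted and weighted estimates in [YYY, Theorem 1.1] to non-symmetric $A$, unbounded $\alpha$ and rough domains. They also show that these estimates are properties of the Neumann problem alone. The data of [YYY] are covered by (1.3). Indeed, for $\ell(\varphi)=\int_\Omega(f\cdot\nabla\varphi+F\varphi)$, inequality (2.3) below gives
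$$\|\ell\|_{s,\omega}\lesssim\|f\|_{L^s_\omega}+\|I_1(|F|)\|_{L^s_\omega(\Omega)}.$$
If $s>n'$ and $\omega\in A_{s/n'}$, then by [MW] the last term is bounded by a multiple of the norm of $F$ in $L^{s_*}(\omega^{s_*/s})$, where $s_*=ns/(n+s)$.

**Corollary 5.** Let $A$ be symmetric and in VMO.

1. Let $\Omega$ be Lipschitz and $[\alpha]_2\le\Lambda$. Then the conclusions of Theorem 2(U) hold with $p_0'=p=3+\varepsilon$ if $n\ge3$, and with $p_0'=p=4+\varepsilon$ if $n=2$. Here $\varepsilon>0$ depends on $\alpha$ only through $\Lambda$. The class $RH_2$ cannot be replaced by any $RH_q$ with $q<2$.
2. Let $\Omega$ be $C^1$, convex or semi-convex, and let $0<\sup\alpha\le\Lambda\inf\alpha$. Then (1.2) holds for all $1<s<\infty$ and $\omega\in A_s$, with $C$ depending on $\alpha$ only through $\Lambda$.
3. Given $p>2$, Theorem 1(c) holds if $\Omega$ is sufficiently Reifenberg flat, including when $d>n-1$.

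*Proof.* The Neumann and Dirichlet bounds are in [Ge, S2] for part 1, in [DL, YYY2] for part 2, and in [BW1, BW2] for part 3. For part 1, $q(3)=2$ if $n\ge3$ and $q(4)=2$ if $n=2$. Now use the self-improvement of $RH_2$, and Theorem 4. For part 2, every $A_s$ weight lies in $A_{s/p_0}\cap RH_{(p/s)'}$ for $p_0$ near $1$ and $p$ large. ∎

### Method

The picture of Neumann behaviour at small scales and Dirichlet behaviour at large scales appears, for Green functions, in [DDEFMM]. Reverse Hölder coefficients and an auxiliary weight are borrowed from the theory of Schrödinger operators [S1, AB]. The last step is Shen's real-variable theorem [S2] in the weighted form of [AM]. The central new step is Proposition 5.2, which joins the two regimes by a stopping-time argument.

## 2. Standard tools

A *boundary ball* is a ball centred on $\partial\Omega$, and $r$ denotes the radius of the ball $B$. Functions on $\Omega$, including gradients, are extended by zero. We write $\varphi_E$ for the mean of $\varphi$ over $E$, and
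$$\langle G\rangle_{t,B}=\Big(|B|^{-1}\int_{B\cap\Omega}|G|^t\Big)^{1/t}.$$
For $y\in\Omega$ let $B_y=B(y,\delta(y)/2)$ and $\Delta_y=\partial\Omega\cap B(y,2\delta(y))$. Then $\sigma(\Delta_y)\approx\delta(y)^d$.

Each boundary ball with $r\le\operatorname{diam}\Omega$ contains a ball $B^\circ=B_y$ with $\delta(y)\approx r$. For $t\le r$, take a maximal $t$-separated subset of $2B\cap\partial\Omega$. The $O((r/t)^d)$ balls of radius $2t$ about its points cover $B\cap\Omega\cap\{\delta<t\}$. Hence
$$|B\cap\Omega\cap\{\delta<t\}|\lesssim r^dt^{n-d}.\tag{2.1}$$

**Traces.** The domain $\Omega$ is a Sobolev extension domain [Jo], so $C^\infty(\mathbb R^n)$ is dense in $H^1(\Omega)$. Adams' inequality [AH, §7.2] gives:

(T) If $\nu$ is a measure on $\partial\Omega$ with $\nu(B(x,r))\lesssim r^\gamma$, then the trace maps $W^{1,s}(\Omega)$ boundedly into $L^t(\nu)$ whenever $1<s<\infty$, $1\le t<\infty$, $\gamma>\max\{0,n-s\}$ and $\gamma/t>n/s-1$.

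**Poincaré inequalities** (see [BS, HK]). Let $B$ be centred in $\overline\Omega$ with $r\le\operatorname{diam}\Omega$, and let $E\subset B\cap\Omega$ with $|E|\gtrsim r^n$. Then
$$\langle\varphi-\varphi_E\rangle_{t,B}\lesssim r\langle\nabla\varphi\rangle_{s,CB}\qquad\big(1\le s\le t<\infty,\ \tfrac1s-\tfrac1t<\tfrac1n\big).\tag{2.2}$$
For a fixed ball $B_*=B_{y_*}$, and with $I_1$ the Riesz potential of order one,
$$|\varphi-\varphi_{B_*}|\lesssim I_1(|\nabla\varphi|)\quad\text{a.e. in }\Omega.\tag{2.3}$$

**A chain estimate.** Given $C_0$, there is $M\ge2$ with the following property. Put $\Gamma(\xi)=\{z\in\Omega:|z-\xi|<M\delta(z)\}$. If $\varphi\in C^\infty(\mathbb R^n)$, $\xi\in\partial\Omega$ and $|\xi-y|\le C_0\delta(y)$, then
$$|\varphi(\xi)-\varphi_{B_y}|\lesssim\int_{\Gamma(\xi)\cap\{\delta\le M\delta(y)\}}|\nabla\varphi|\,\delta^{1-n}.\tag{2.4}$$
To see this, take a limit of uniform curves. This gives an arclength-parametrised curve $\gamma:[0,l]\to\overline\Omega$ from $\xi$ to $y$ with $l\approx\delta(y)$ and $\delta(\gamma(t))\approx t$. For small $c>0$, the balls $B_{\gamma((1-c)^kl)}$ have bounded overlap and shrink to $\xi$, and consecutive ones overlap substantially. Summing the Euclidean Poincaré inequality along them gives (2.4).

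Fix $C_0$ so large that (2.4) applies to $\xi\in\Delta_y$, and also to $\xi\in2B\cap\partial\Omega$ when $B_y=B^\circ$. For a finite signed measure $\nu$ on $\partial\Omega$, put
$$\Pi\nu(z)=\delta(z)^{1-n}\,|\nu|\big(B(z,M\delta(z))\big).$$
For a boundary ball $B$, (2.4) and Fubini's theorem give
$$\int_{2B}|\varphi-\varphi_{B^\circ}|\,d|\nu|\lesssim\int_{CB\cap\Omega}|\nabla\varphi|\,\Pi\nu.\tag{2.5}$$
Take $\nu=\sigma$. Since $d\ge n-1$, we have $\Pi\sigma\lesssim r^{d+1-n}$ on $CB$. Thus $|\varphi_{B^\circ}|\lesssim r\langle\nabla\varphi\rangle_{1,CB}$ for $\varphi\in C_c^\infty(\Omega)$, and by density for $\varphi\in H_0^1$. With $s,t$ as in (2.2), we obtain
$$\langle\varphi\rangle_{t,B}\lesssim r\langle\nabla\varphi\rangle_{s,CB}\qquad(\varphi\in H^1_0,\ B\text{ a boundary ball}).\tag{2.6}$$

**Weak reverse Hölder inequalities.** Let $O\subset\mathbb R^n$ be open, $p>2$ and $G\in L^2(\Omega)$. Write $G\in\mathcal R_p(O)$ if there are $C,L,r_0$ such that
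$$\langle G\rangle_{p,B}\le C\langle G\rangle_{2,LB}$$
whenever $r\le r_0$, $LB\subset O$, and either $B$ is a boundary ball or $LB\subset\Omega$.

If $LB$ meets $\partial\Omega$, then $B$ lies in a boundary ball of radius $(L+1)r$. So, with a larger $L$, the inequality holds for all small balls with $LB\subset O$. A covering argument, Gehring's lemma and the usual lowering of the right-hand exponent [Gi, §6.4] give $p_1>p$ with
$$\langle G\rangle_{p_1,B}\lesssim\langle G\rangle_{1,2B}\qquad(4B\subset O,\ r\le\operatorname{diam}\Omega).\tag{2.7}$$
Here $p_1$ and the constant depend only on $p,C,L,r_0$ and $\Omega$.

Likewise, Gehring's lemma on $\partial\Omega$ [BB, Ch. 3] and doubling show that $[w]_q\le\Lambda$ implies $[w]_{q+\varepsilon}\le C$, with $\varepsilon,C$ depending on $w$ only through $\Lambda$.

**Theorem A** (a case of [AM, Theorem 3.14]). Let $1\le t<p_1$, and let $T$ be sublinear and bounded on $L^t(\mathbb R^n)$. Suppose that
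$$(\operatorname{avg}_B|TF|^{p_1})^{1/p_1}\le C(\operatorname{avg}_{2B}|TF|^t)^{1/t}$$
for all balls $B$ and all bounded, compactly supported $F$ that vanish in $4B$. If $t<s<p_1$ and $\omega\in A_{s/t}\cap RH_{(p_1/s)'}$, then $\|TF\|_{L^s_\omega}\lesssim\|F\|_{L^s_\omega}$ for all bounded, compactly supported $F$.

The constant depends on $T$ only through the two assumed bounds. For vector-valued $F$ we apply the theorem to each component.

## 3. An auxiliary weight

In Sections 3–5, $\bar p>2$ is fixed and $w$ is a weight on $\partial\Omega$ with $[w]_{q(\bar p)}\le\Lambda$. Implicit constants depend on $w$ only through $\Lambda$.

Choose $\bar q\in(q(\bar p),\bar p)$ with $[w]_{\bar q}\lesssim1$. Put
$$\kappa=\bar q/\bar p\ \text{ if }\bar p\le n,\qquad\kappa=1\ \text{ if }\bar p>n.$$
The definition of $q(\bar p)$, together with $\beta<2$, gives
$$\tfrac12<\kappa\le1,\qquad\kappa\bar p\ge\bar q,\qquad\gamma_0:=n-\bar p+\kappa\bar p\,(\beta-d/\bar q)>0.\tag{3.1}$$

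For a boundary ball $B$ and for $y\in\Omega$, define
$$a(B)=r^{2-n}\int_Bw\,d\sigma,\qquad a(y)=\delta(y)^{2-n}\int_{\Delta_y}w\,d\sigma,$$
$$m_B=\frac{\min\{1,a(B)\}^\kappa}{r},\qquad m(y)=\frac{\min\{1,a(y)\}^\kappa}{\delta(y)},\qquad\nabla_m\varphi=(\nabla\varphi,\,m\varphi).$$
By doubling, $a(y)\approx a(B)$ if $\delta(y)\approx r$ and $\operatorname{dist}(y,B)\lesssim r$. In particular, $m\approx m_B$ on $B^\circ$ and $m\approx m(y)$ on $B_y$.

**Lemma 3.1.** For $\varphi\in H^1(\Omega)$ we have $\|\nabla_m\varphi\|_2^2\lesssim\mathcal E_w(\varphi)$. If $\varphi$ has zero trace, then $\varphi\in H_0^1$, and for boundary balls $B$,
$$\langle\nabla_m\varphi\rangle_{2,B}\lesssim\langle\nabla\varphi\rangle_{2,CB}.\tag{3.2}$$

*Proof.* We first show that
$$\int_\Omega\delta(y)^{-2-d}\int_{\Delta_y}|\varphi(y)-\varphi(\xi)|^2\,d\sigma(\xi)\,dy\lesssim\int_\Omega|\nabla\varphi|^2.\tag{3.3}$$
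By density and Fatou's lemma we may take $\varphi$ smooth. We have $|\varphi(y)-\varphi_{B_y}|\lesssim\delta(y)\mathcal M(|\nabla\varphi|)(y)$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. So we may replace $\varphi(y)$ by $\varphi_{B_y}$.

By (2.4) and Cauchy–Schwarz,
$$|\varphi(\xi)-\varphi_{B_y}|^2\lesssim\delta(y)^{1/2}\int_{\Gamma(\xi)\cap\{\delta\le M\delta(y)\}}|\nabla\varphi(z)|^2\delta(z)^{3/2-n}\,dz.$$
Since $|\Gamma(\xi)\cap\{t\le\delta<2t\}|\lesssim t^n$ and $n-\frac32-d<0$,
$$\int_{\Gamma(\xi)\cap\{\delta\ge\delta(z)/M\}}\delta(y)^{-3/2-d}\,dy\lesssim\delta(z)^{n-3/2-d}.$$
Also $\sigma\{\xi:z\in\Gamma(\xi)\}\lesssim\delta(z)^d$. Fubini's theorem now gives (3.3).

Let $E_y=\{\xi\in\Delta_y:w(\xi)\ge\frac12\operatorname{avg}_{\Delta_y}w\}$. This set carries at least half of $\int_{\Delta_y}w\,d\sigma$. By the Hölder and reverse Hölder inequalities, $\sigma(E_y)\gtrsim\delta(y)^d$. For $\xi\in E_y$ we have $a(y)\lesssim\delta(y)^\beta w(\xi)$. Averaging over $E_y$ therefore gives
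$$m(y)^2\varphi(y)^2\lesssim\delta(y)^{-2-d}\int_{\Delta_y}\Big(|\varphi(y)-\varphi(\xi)|^2+\min\{1,\delta(y)^\beta w(\xi)\}^{2\kappa}\varphi(\xi)^2\Big)d\sigma(\xi).$$
Integrate in $y$. The first term is controlled by (3.3). For the second, $2\kappa>1$ gives
$$\int_{\Gamma(\xi)}\delta^{-2-d}\min\{1,\delta^\beta w(\xi)\}^{2\kappa}\lesssim\sum_{t\in2^{\mathbb Z}}t^{-\beta}\min\{1,t^\beta w(\xi)\}^{2\kappa}\lesssim w(\xi).$$
This proves the first claim.

If the trace vanishes, (3.3) is Hardy's inequality $\|\varphi/\delta\|_2\lesssim\|\nabla\varphi\|_2$. Then $\min\{1,(k\delta-1)_+\}\varphi\to\varphi$ in $H^1$ as $k\to\infty$, so $\varphi\in H^1_0$. For (3.2), use $m\le1/\delta$, apply Hardy's inequality to $\varphi$ times a cutoff for $B$, and use (2.6). ∎

**Lemma 3.2.** For boundary balls with $r\le\operatorname{diam}\Omega$, we have $\langle m\rangle_{\bar p,B}\lesssim a(B)^\kappa/r$.

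*Proof.* Let $t=2^{-k}$, $k\ge0$. Cover $B\cap\Omega\cap\{tr/2\le\delta<tr\}$ by boundary balls $B_i\subset4B$ of radius $2tr$ and bounded overlap. By Hölder's inequality,
$$a(B_i)\lesssim(tr)^{\beta-d/\bar q}\|w\|_{L^{\bar q}(B_i,\sigma)}.$$
We have $\kappa\bar p\ge\bar q$ and $\|w\|_{L^{\bar q}(4B,\sigma)}\lesssim r^{d/\bar q-\beta}a(B)$. So the integral of $m^{\bar p}$ over this layer is at most
$$C(tr)^{n-\bar p}\sum_ia(B_i)^{\kappa\bar p}\lesssim t^{\gamma_0}\,r^{n-\bar p}a(B)^{\kappa\bar p}.$$
Sum over $k$, using $\gamma_0>0$. ∎

## 4. Localising the Neumann and Dirichlet estimates

In Sections 4 and 5, radii are small enough that all the fixed dilates used have radius at most $\operatorname{diam}\Omega$.

**Lemma 4.1.** Let $p>2$. There is $L_0$ with the following properties.

(i) Assume $N_p<\infty$. Let $u\in H^1(\Omega)$, and let $\nu$ be a finite signed measure on $\partial\Omega$ with
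$$\int_\Omega A\nabla u\cdot\nabla\varphi=\int\varphi\,d\nu\qquad(\varphi\in C_c^\infty(L_0B)).$$
If $B$ is a boundary ball, then
$$\langle\nabla u\rangle_{p,B}\lesssim\langle\nabla u\rangle_{2,L_0B}+\langle\Pi\nu\rangle_{p,L_0B}.$$
If $L_0B\subset\Omega$, the same holds without the last term.

(ii) Assume $D_p<\infty$. If $u\in H_0^1(\Omega)$ and $\operatorname{div}A\nabla u=0$ in $\Omega\cap O$, then $|\nabla u|\in\mathcal R_p(O)$, with constants independent of $u$ and $O$.

*Proof.* (i) By interpolation, $N_t\lesssim1$ for $2\le t\le p$. Suppose that $U\in H^1$ satisfies $|\int A\nabla U\cdot\nabla\varphi|\le X\|\nabla\varphi\|_{t'}$ for all smooth $\varphi$. By Hahn–Banach and density, $U$ is the Neumann solution for some $f$ with $\|f\|_t\le X$. Hence $\|\nabla U\|_t\lesssim X$.

Let $2\le s<t\le p$ with $1/s-1/t<1/n$. Take $\eta\in C_c^\infty(2B)$ with $0\le\eta\le1$, $\eta=1$ on $B$ and $|\nabla\eta|\lesssim1/r$. Let $c$ and $c'$ be the means of $u$ and $\varphi$ over $B^\circ$, or over $B$ in the interior case. For $U=\eta(u-c)$,
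$$\int A\nabla U\cdot\nabla\varphi=\int(u-c)A\nabla\eta\cdot\nabla\varphi-\int(\varphi-c')A\nabla u\cdot\nabla\eta+\int\eta(\varphi-c')\,d\nu.$$
By (2.2),
$$\langle u-c\rangle_{t,2B}\lesssim r\langle\nabla u\rangle_{s,CB},\qquad\langle\varphi-c'\rangle_{s',2B}\lesssim r\langle\nabla\varphi\rangle_{t',CB}.$$
The last integral is controlled by (2.5), and it vanishes in the interior case. We conclude that
$$\langle\nabla u\rangle_{t,B}\lesssim\langle\nabla u\rangle_{s,CB}+\langle\Pi\nu\rangle_{t,CB},$$
without the last term in the interior case. Finitely many such steps lead from exponent $2$ to $p$.

(ii) Repeat the argument with $\varphi\in C_c^\infty(\Omega)$ and $\nu=0$. For boundary balls take $c=c'=0$, and use (2.6) in place of (2.2). ∎

## 5. A reverse Hölder inequality uniform in $\alpha$

Assume $0\le\alpha\le w$. We call $u\in V_\alpha$ a *solution in $O$* if the left side of (1.1) is zero for every $\varphi\in V_\alpha$ that vanishes outside a compact subset of $O$.

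**Lemma 5.1.** Let $u$ be a solution in $O$.

(i) $\mathcal E_\alpha(\psi u)\lesssim\int_\Omega u^2|\nabla\psi|^2$ for Lipschitz $\psi$ with compact support in $O$.

(ii) $\sup_{B}|u|\lesssim\langle u\rangle_{2,2B}$ if $B$ is centred in $\overline\Omega$ and $2B\subset O$.

(iii) $\int_B\alpha|u|\,d\sigma\lesssim\min\{1,a(B)\}\,r^{n-2}\sup_{3B}|u|$ if $B$ is a boundary ball and $3B\subset O$.

(iv) $m_B\sup_{kB}|u|\lesssim_k\langle\nabla_mu\rangle_{2,CkB}$ if $B$ is a boundary ball, $k\ge1$ and $2kB\subset O$.

*Proof.* For (i), test with $\psi^2u$.

For (ii), test the equation for $\pm u$ with $\psi^2(\pm u-k)_+$, $k\ge0$. The boundary term is nonnegative and can be dropped. This leaves the usual Caccioppoli inequalities on level sets, with constants independent of $\alpha$. By (2.2), there is $t>2$ such that $\langle\varphi\rangle_{t,2B}\lesssim r\langle\nabla\varphi\rangle_{2,2B}+\langle\varphi\rangle_{2,2B}$ for $\varphi$ supported in $2B$. De Giorgi's iteration gives (ii). The trace of $u$ obeys the same bound on $B$.

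For (iii), let $S=\sup_{3B}|u|$. The bound $a(B)r^{n-2}S$ follows from $\alpha\le w$. For the other bound, take a cutoff $\psi\ge0$ for $B$ supported in $2B$, and test with $\psi\max\{-1,\min\{1,u/\varepsilon\}\}$. Drop the nonnegative term containing $A\nabla u\cdot\nabla u$ and let $\varepsilon\to0$. Using (i), we get
$$\int_B\alpha|u|\,d\sigma\lesssim r^{-1}\int_{2B\cap\Omega}|\nabla u|\lesssim r^{n-2}S.$$

For (iv), part (ii) and (2.2) give $\sup_{kB}|u|\lesssim_k r\langle\nabla u\rangle_{2,CkB}+|u_{B^\circ}|$. Now use $m_B\le1/r$, and $m\approx m_B$ on $B^\circ$. ∎

**Proposition 5.2.** Let $2<p\le\bar p$ and $N_p<\infty$. Assume either

(I) $a(B)\le K_0$ for all boundary balls, or

(II) $\alpha=w$ and $D_p<\infty$.

If $u$ is a solution in $O$ and $\nabla_mu\in L^2$, then $|\nabla_mu|\in\mathcal R_p(O)$. The constants depend only on $\Omega,\sigma,\mu_0,p,\bar p,\Lambda,N_p$, and on $K_0$ in case (I) or $D_p$ in case (II).

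*Proof.* Fix a large constant $L\ge\max\{13,L_0\}$, depending only on the geometry and $p$. Put
$$J(B)=r^n\langle\nabla_mu\rangle_{2,LB}^p.$$
We must show that $\int_{B\cap\Omega}|\nabla_mu|^p\lesssim J(B)$ for interior and boundary balls with $LB\subset O$.

**Step 1: interior balls.** Let $LB\subset\Omega$. Lemma 4.1(i) controls $\nabla u$. Lemma 5.1(ii) controls $mu$, because $m$ is comparable to a constant on $2B$.

**Step 2: the Neumann regime.** *For each $K\ge1$, boundary balls with $a(B)\le K$ satisfy*
$$\int_{B\cap\Omega}|\nabla_mu|^p\le C(K)J(B).\tag{5.1}$$

Let $d\nu=-\alpha u\,d\sigma$, $k=(3M+5)L_0$ and $S=\sup_{kB}|u|$. For $z\in L_0B\cap\Omega$, the ball $B(z,M\delta(z))$ lies in a boundary ball $B'$ of radius $(M+1)\delta(z)$, with $3B'\subset kB$ and $a(B')\approx a(z)$. By Lemma 5.1(iii) and $\kappa\le1$,
$$\Pi\nu(z)\lesssim S\,\frac{\min\{1,a(z)\}}{\delta(z)}\le S\,m(z).$$
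Lemma 4.1(i) now gives
$$\langle\nabla_mu\rangle_{p,B}\lesssim\langle\nabla u\rangle_{2,L_0B}+S\langle m\rangle_{p,L_0B}.$$
By Lemma 3.2 and doubling, $\langle m\rangle_{p,L_0B}\lesssim a(B)^\kappa/r\le Km_B$. Lemma 5.1(iv) gives (5.1), provided $L\ge Ck$. This requirement on $L$ does not involve $K$.

**Step 3: the Dirichlet regime.** In case (I) we are done, so assume (II). Let $\theta>0$ be small. For a boundary ball $B$, choose a maximal $\theta r/2$-separated set $\{\xi_j\}\subset2B\cap\partial\Omega$. Call the balls $B_j=B(\xi_j,\theta r)$ the *children* of $B$. They cover $B\cap\Omega\cap\{\delta<\theta r/2\}$. With $C$ as in (3.2), the balls $CLB_j$ lie in $3B$, and their overlap is bounded independently of $\theta$.

*We claim that there are $\theta$ and $K$ such that*
$$\sum_jJ(B_j)\le\tfrac12J(B)\qquad\text{whenever }a(B)>K.\tag{5.2}$$

In this step, implicit constants do not depend on $\theta$, $\varepsilon$ or $K$. Put $X=\int_{LB\cap\Omega}|\nabla_mu|^2$, and let $0<\varepsilon<1/3$. If $x\in13B\cap\Omega$ and $\delta(x)\ge\varepsilon^2r$, then $a(x)\ge c(\varepsilon)a(B)$ by doubling. Take $K=K(\varepsilon)=\max\{1,1/c(\varepsilon)\}$. Then $m_B=1/r$, and
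$$m=1/\delta\quad\text{on }13B\cap\Omega\cap\{\delta\ge\varepsilon^2r\}.\tag{5.3}$$

Take $\chi\in C_c^\infty(13B)$ with $0\le\chi\le1$, $\chi=1$ on $12B$ and $|\nabla\chi|\lesssim1/r$. Define
$$\zeta=\min\Big\{1,\frac{\log_+(\varepsilon r/\delta)}{\log(1/\varepsilon)}\Big\},\qquad z=\chi\zeta u.$$
Thus $\zeta=1$ where $\delta\le\varepsilon^2r$, and $\zeta=0$ where $\delta\ge\varepsilon r$. In between, $|\nabla\zeta|\le1/(\delta\log(1/\varepsilon))$. By Lemma 5.1(i), (5.3) and (2.1),
$$\mathcal E_\alpha(z)\lesssim\frac{X}{\log^2(1/\varepsilon)}+\varepsilon^{n-d}r^{n-2}\sup_{13B}|u|^2.$$
Lemma 5.1(iv) gives $r^{n-2}\sup_{13B}|u|^2\lesssim X$. Hence $\mathcal E_\alpha(z)\lesssim X/\log^2(1/\varepsilon)$.

Let $h\in H_0^1$ solve $\int A\nabla h\cdot\nabla\varphi=\int A\nabla z\cdot\nabla\varphi$ for all $\varphi\in H^1_0$. Then $\mathcal E_\alpha(h)=\|\nabla h\|_2^2\lesssim\mathcal E_\alpha(z)$. Since $\alpha=w$, Lemma 3.1 gives
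$$\|\nabla_m(z-h)\|_2^2\lesssim X/\log^2(1/\varepsilon).\tag{5.4}$$

Set $v=\chi(1-\zeta)u+h$. The first summand has compact support in $\Omega$, so $v\in H^1_0$. In $12B\cap\Omega$ we have $u=v+(z-h)$, and therefore $\operatorname{div}A\nabla v=0$ there. By Lemma 4.1(ii), (2.7) and (5.4), there is a fixed $p_1>p$ with
$$r^n\langle\nabla v\rangle^p_{p_1,3B}\lesssim r^n\langle\nabla v\rangle^p_{2,6B}\lesssim J(B).$$
Put $\gamma_1=(n-d)(1-p/p_1)>0$. By (3.2), Hölder's inequality, bounded overlap and (2.1),
$$\sum_j(\theta r)^n\langle\nabla_mv\rangle^p_{2,LB_j}\lesssim\int_{3B\cap\Omega\cap\{\delta<CL\theta r\}}|\nabla v|^p\lesssim\theta^{\gamma_1}J(B).$$
By $p>2$, bounded overlap and (5.4),
$$\sum_j(\theta r)^n\langle\nabla_m(z-h)\rangle^p_{2,LB_j}\lesssim(\theta r)^{n-np/2}\|\nabla_m(z-h)\|_2^p\lesssim\frac{\theta^{n-np/2}}{\log^p(1/\varepsilon)}J(B).$$
Choose first $\theta$ small and then $\varepsilon$ small, and take $K=K(\varepsilon)$. This proves (5.2).

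**Step 4: stopping time.** Fix these $\theta$ and $K$. Start from a boundary ball $B_0$ with $LB_0\subset O$, and build a tree as follows. A ball with $a(B)\le K$ is a leaf. A ball with $a(B)>K$ is followed by its children. Every ball in the tree satisfies $LB\subset O$. By (5.2), the sum of $J$ over the $k$-th generation is at most $2^{-k}J(B_0)$.

Put $W(B)=B\cap\Omega$ for a leaf, and $W(B)=B\cap\Omega\cap\{\delta\ge\theta r/2\}$ otherwise. In both cases,
$$\int_{W(B)}|\nabla_mu|^p\le C(\theta,K)J(B).$$
For a leaf this is (5.1). Otherwise, cover $W(B)$ by $C(\theta)$ balls of radius $\theta r/(4L)$ centred in $W(B)$, and use Step 1.

A point of $B\cap\Omega$ lies in $W(B)$ or in a child of $B$. It cannot lie in boundary balls of arbitrarily small radius. So the sets $W(B)$ cover $B_0\cap\Omega$, and
$$\int_{B_0\cap\Omega}|\nabla_mu|^p\le C(\theta,K)\sum_BJ(B)\le2C(\theta,K)J(B_0).\qquad∎$$

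## 6. Proof of Theorem 2

**Choice of $w$.** In case (U), take $w=\alpha$. Then (II) holds.

In case (F), we may assume $q<\infty$. Take $w=(\mathcal M_\sigma(\alpha^q))^{1/q}\ge\alpha$, where $\mathcal M_\sigma$ is the maximal operator on $\partial\Omega$. Fix $q_1$ with $\max\{d/\beta,q(\bar p)\}<q_1<q$. By the Coifman–Rochberg theorem, $(\mathcal M_\sigma g)^\vartheta\in A_1(\sigma)$ for nonzero $g\in L^1(\sigma)$ and $0<\vartheta<1$. So $w^{q_1}\in A_1(\sigma)$, and $w\in RH_{q_1}(\sigma)\cap L^{q_1}(\sigma)$. Hence $a(B)\lesssim r^{\beta-d/q_1}\|w\|_{q_1}$, which gives (I). Since $d/q_1<\beta$, (T) gives
$$\int w\varphi^2\,d\sigma\le\|w\|_{q_1}\|\varphi\|^2_{L^{2q_1'}(\sigma)}\lesssim_\alpha\|\varphi\|_{H^1}^2\lesssim_\alpha\mathcal E_\alpha(\varphi).$$
In particular $V_\alpha=H^1$ in this case.

In both cases Lemma 3.1 yields $\|\nabla_m\varphi\|_2^2\lesssim\mathcal E_\alpha(\varphi)$. In case (U), the constant depends on $\alpha$ only through $\Lambda$.

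**The solution operator.** For $F\in L^2(\mathbb R^n;\mathbb R^{n+1})$, let $u$ solve (1.1) with $\ell(\varphi)=\int_\Omega F\cdot\nabla_m\varphi$, and put $TF=\nabla_mu$. By the last inequality, $T$ is bounded on $L^2$. Its adjoint $T^*$ is the same operator built from $A^T$.

If $F$ vanishes in $4B$, then $u$ is a solution in $4B$. Proposition 5.2 and (2.7) give $p_1>p$ with
$$\langle TF\rangle_{p_1,B}\lesssim\langle TF\rangle_{1,2B}\tag{6.1}$$
when $r\le\operatorname{diam}\Omega$. For larger balls (6.1) is trivial: either $B$ misses $\Omega$, or $\Omega\subset4B$ and $TF=0$.

If $p_0=2$, put $t=2$. If $p_0<2$, the same argument gives (6.1) for $T^*$ with an exponent larger than $p_0'$. By Theorem A, $T^*$ is then bounded on $L^{t'}$ for some $t'>p_0'$. So $T$ is bounded on $L^t$ with $t<p_0$.

In either case $t<s<p_1$ and $\omega\in A_{s/t}\cap RH_{(p_1/s)'}$. By Theorem A and duality,
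$$\|TF\|_{L^s_\omega}\lesssim\|F\|_{L^s_\omega},\qquad\|T^*F\|_{L^{s'}_{\omega'}}\lesssim\|F\|_{L^{s'}_{\omega'}}\qquad(F\in L^\infty(\Omega)).\tag{6.2}$$

**Conclusion.** Let $u$ solve (1.1). For bounded $F$, let $\tilde u$ be the adjoint solution, so that $\nabla_m\tilde u=T^*F$. Testing each equation with the other solution gives
$$\int_\Omega F\cdot\nabla_mu=\ell(\tilde u).\tag{6.3}$$
If $\ell(\varphi)=\int f\cdot\nabla\varphi$, then (6.2) and (6.3) give $\|\nabla_mu\|_{L^s_\omega}\lesssim\|f\|_{L^s_\omega}$. This contains (1.2).

For (1.3), put $\tau=\min\{1,\int\alpha\,d\sigma\}$. By doubling, $m\gtrsim\tau$ on $B_*$. Also $I_1(|\nabla\varphi|)\lesssim\mathcal M(|\nabla\varphi|)$ on $\Omega$, and $\omega\in A_s$. So (2.3) gives
$$\|\varphi\|_{W^{1,s}_\omega}\lesssim\|\nabla\varphi\|_{L^s_\omega}+\|\varphi\|_{L^s_\omega(B_*)}\lesssim\tau^{-1}\|\nabla_m\varphi\|_{L^s_\omega}.$$
The same holds for $(s',\omega')$. Apply these inequalities to $u$ and $\tilde u$. Then (6.2) and (6.3) give $\|u\|_{W^{1,s}_\omega}\lesssim\tau^{-2}\|\ell\|_{s,\omega}$. ∎

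## 7. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** The implication (a)⇒(c) is Theorem 2(U) with $p_0=2$, $s=p$ and $\omega=1$. For (c)⇒(b), take $\alpha=1$.

Assume (b), and call the supremum $R$. Let $f\in L^p$, and let $u_\lambda$ be the solution with coefficient $\lambda\alpha$. Then $\mathcal E_{\lambda\alpha}(u_\lambda)\lesssim\|f\|_2^2$ and $\|\nabla u_\lambda\|_p\le R\|f\|_p$.

As $\lambda\to0$, a subsequence of $u_\lambda-(u_\lambda)_\Omega$ converges weakly in $H^1$ to some $U$. For smooth $\varphi$,
$$\Big|\lambda\int\alpha u_\lambda\varphi\,d\sigma\Big|\lesssim\lambda^{1/2}\|f\|_2\Big(\int\alpha\varphi^2\,d\sigma\Big)^{1/2}\to0.$$
So $U$ is the Neumann solution.

As $\lambda\to\infty$, the $u_\lambda$ are bounded in $H^1$ and $\int\alpha u_\lambda^2\,d\sigma\to0$. Since $\alpha>0$ a.e., any weak limit $U$ has zero trace. By Lemma 3.1, $U\in H_0^1$. Testing with $\varphi\in C_c^\infty(\Omega)$ shows that $U$ is the Dirichlet solution.

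In both cases $\|\nabla U\|_p\le R\|f\|_p$ by weak lower semicontinuity. ∎

**Remark 7.1.** If (a) holds and $\alpha\in RH_{q(p)}(\sigma)$, then $\nabla u_\lambda\to\nabla U$ strongly in $L^p$ in both limits. Indeed,
$$\limsup\int A\nabla u_\lambda\cdot\nabla u_\lambda\le\int f\cdot\nabla U=\int A\nabla U\cdot\nabla U,$$
so the convergence is strong in $L^2$. By (6.1) and Theorem A, the uniform estimate also holds for an exponent slightly above $p$. Interpolation gives the claim for bounded $f$, and density gives it for all $f\in L^p$.

**Proof of Theorem 3.** If $N_p<\infty$, apply Theorem 2(F).

Conversely, let $R_p(\alpha)<\infty$. By interpolation, $R_t(\alpha)<\infty$ for $2\le t\le p$. Let $U$ be the Neumann solution for $f\in L^p$, normalised by $\int\alpha U\,d\sigma=0$. By the trace and Poincaré inequalities, $\|U\|_{W^{1,s}}\lesssim\|\nabla U\|_s$ for $s\ge2$.

Let $2\le s<t\le p$ with $n(1/s-1/t)<\beta-d/q$. Then
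$$\frac dq+\Big(\frac ns-1\Big)_++\Big(\frac n{t'}-1\Big)<d.$$
For $s\le n$ this is the condition just imposed. For $s>n$ it follows from $d/q<d/q(p)=n/p+\beta-1$. By (T) and Hölder's inequality,
$$\Big|\int\alpha U\varphi\,d\sigma\Big|\lesssim\|\nabla U\|_s\|\varphi\|_{W^{1,t'}}.$$
This functional vanishes on constants. By Poincaré's inequality and Hahn–Banach, it equals $\int f_1\cdot\nabla\varphi$ with $\|f_1\|_t\lesssim\|\nabla U\|_s$. Thus $U$ is the Robin solution for $f+f_1$, and
$$\|\nabla U\|_t\lesssim\|f\|_p+\|\nabla U\|_s.$$
Finitely many steps, starting from $s=2$, give $N_p<\infty$. ∎

## 8. Sharpness

**Proof of Theorem 4.** Choose $e\in[0,d)$ and $b\in(0,\beta)$ with
$$bq<d-e,\qquad\frac{n-e}{p}<b+1-\beta.\tag{8.1}$$
To do so, start from $(e,b)=(n-p,\beta)$ if $p\le n$, and from $(e,b)=(0,n/p+\beta-1)$ if $p>n$. At this point the first inequality reads $q<q(p)$, and the second is an equality. If $p\le n$, increase $e$ slightly and then decrease $b$ slightly. If $p>n$, increase $b$ slightly.

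An Ahlfors $d$-regular set contains Ahlfors $e$-regular subsets for every $0<e<d$ [MS]. Let $Z\subset\partial\Omega$ be such a compact subset, or a single point if $e=0$. Put $\rho=\operatorname{dist}(\cdot,Z)$ and $g=\rho^{-b}$. For $\xi\in Z$ and $t\le r\le\operatorname{diam}\Omega$, covering by balls of radius $t$ gives
$$\sigma\big(B(\xi,r)\cap\{\rho<t\}\big)\approx r^et^{d-e},\qquad|\{\rho<t\}|\lesssim t^{n-e}.\tag{8.2}$$
Since $bq<d-e$, every surface ball $\Delta$ with centre $\xi$ and radius $r\le\operatorname{diam}\Omega$ satisfies
$$(\operatorname{avg}_{2\Delta}g^q)^{1/q}\lesssim(r+\rho(\xi))^{-b}\lesssim\inf_\Delta g.$$
So $g\in RH_q(\sigma)$, and $d\nu=g\,d\sigma$ satisfies $\nu(B(x,r))\lesssim r^{d-b}$. As $d-b>n-2$, (T) shows that the trace maps $H^1$ into $L^{t_0}(\nu)$ for some $t_0>2$.

Let $v\in H^1$ solve
$$\int_\Omega(A\nabla v\cdot\nabla\varphi+v\varphi)=\int\varphi\,d\nu\qquad(\varphi\in H^1).$$
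Testing with the negative part of $v$ shows that $v\ge0$. Let $y(k)=\nu\{v>k\}$ for $k\ge0$. Testing with $(v-k)_+$ gives $\|(v-k)_+\|_{H^1}\lesssim y(k)^{1-1/t_0}$. Hence
$$y(k')\lesssim(k'-k)^{-t_0}\,y(k)^{t_0-1}\qquad(k'>k).$$
Since $t_0-1>1$, Stampacchia's lemma gives $y(S)=0$ for some $S>0$. Therefore $0\le v\le S$.

Put $u=2S-v$ and $\alpha=g/u$ on $\partial\Omega$. Then $\alpha\approx g$, so $\alpha\in RH_q(\sigma)$ and $V_\alpha=H^1$. The function $u$ solves (1.1) with $\ell(\varphi)=\int_\Omega v\varphi$.

Suppose $\nabla u\in L^p$. Then $|\int\varphi\,d\nu|\lesssim\|\varphi\|_{W^{1,p'}}$. With $\varphi=(1-\rho/t)_+$, (8.2) gives
$$t^{d-e-b}\lesssim t^{(n-e)/p'-1}\qquad(t\to0).$$
This contradicts (8.1). So $\nabla u\notin L^p$.

Finally, choose $\psi\in C_c^\infty(\mathbb R^n\setminus Z)$ with $\int\alpha\psi\,d\sigma=\int_\Omega v$. Then $u-\psi$ solves (1.1) with
$$\ell(\varphi)=\int_\Omega(v\varphi-A\nabla\psi\cdot\nabla\varphi)-\int\alpha\psi\varphi\,d\sigma.$$
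This functional vanishes on constants, and it is bounded on $W^{1,p'}$ because $v$ and $\alpha\psi$ are bounded. So it equals $\int f\cdot\nabla\varphi$ for some $f\in L^p$. Since $\nabla(u-\psi)\notin L^p$, we have $R_p(\alpha)=\infty$. ∎

**Remark 8.1.** A lower bound on $\alpha$ alone does not give uniformity, even for the Laplacian on a smooth domain. Let $\Omega$ agree with $\{x_n>0\}$ in $B(0,1)$. Let $Z=\partial\Omega\cap B(0,1)\cap\{x_{n-1}>0\}$ and $\alpha_\lambda=1+\lambda\mathbf 1_Z$. Put
$$U=\eta\,\operatorname{Im}(x_{n-1}+ix_n)^{1/2},$$
where $\eta\in C_c^\infty(B(0,1))$ is radial and equals $1$ near $0$. Then $\Delta U$ is bounded in $\Omega$, $U=0$ on $Z$, and the normal derivative of $U$ vanishes a.e. on $\partial\Omega\setminus Z$.

Take $\ell(\varphi)=-\int_\Omega\varphi\,\Delta U+\int U\varphi\,d\sigma$. As $\lambda\to\infty$, the solutions converge weakly in $H^1$ to the solution of the mixed problem with a Dirichlet condition on $Z$, which is $U$. But $\nabla U\notin L^4$. So for $p\ge4$ no $W^{1,p}$ estimate is uniform over all bounded $\alpha\ge1$.
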